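\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\def\mcB{\mathcal{B}}
\def\mcC{\mathcal{C}}
\def\mcM{\mathcal{M}}
\def\mcS{\mathcal{S}}
\def\mbR{\mathbb{R}}
\def\mbD{\mathbb{D}}
\def\bB{\bar{B}}
\def\bfu{\mathbf{u}}

\begin{document}

\title[Subsonic flows in periodic nozzles]{Steady Subsonic Euler Flows with Large Vorticity through Infinitely Long Periodic Nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-dimensional steady subsonic Euler flows in periodic nozzles, with the mass flux and the Bernoulli function on one cross section prescribed. The Bernoulli function is only bounded and measurable, and no sign condition is imposed. In an arbitrary nozzle, the flow exists and is unique when the Bernoulli function takes values in an explicit interval and is close to a constant in $L^1$. Existence holds up to a critical amplitude at which flows become sonic or stagnant, and also under an explicit condition that involves no small parameter. Every subsonic flow is periodic. For large data uniqueness fails: we construct two classical subsonic flows in one nozzle with the same data.
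\end{abstract}

\maketitle

\section{Introduction and Main Results}

Much is known about subsonic Euler flows in nozzles for which the incoming state is given at upstream infinity. Xie and Xin \cite{XX} treated small vorticity, and Du, Xie and Xin \cite{DXX} treated large vorticity under a convexity condition. Chen, Huang, Wang and Xiang \cite{CHWX} removed the convexity and allowed finitely many contact discontinuities, under sign conditions at the walls and at the jumps. Recently Chen, Deng and You \cite{CDY} removed the sign conditions for piecewise $C^{1,\alpha}$ data. They obtained a unique flow on a maximal interval of wall amplitudes around the straight nozzle. In these problems the upstream state determines the Bernoulli function as a function of the stream function.

A periodic nozzle has no upstream state. Chen and Xie \cite{CX} therefore prescribed the Bernoulli function on a cross section, so that its dependence on the stream function is one of the unknowns. They solved this problem for data close to a constant in $C^{1,1}$, and we know of no later improvement of their theorem. For incompressible flows in straight and nearly straight channels, see \cite{HN,CDG}.

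The purpose of this paper is to solve the problem of \cite{CX} for large and rough data. The equations are
\begin{equation}\label{euler}
\Div(\rho\bfu)=0,\qquad \Div(\rho\bfu\otimes\bfu)+\nabla p=0,
\end{equation}
with density $\rho$, velocity $\bfu=(u,v)$, and a smooth pressure law satisfying $p'(\rho)>0$ and $p''(\rho)\ge0$. We write $q=|\bfu|$, $c=\sqrt{p'(\rho)}$ and $M=q/c$. The enthalpy satisfies $h'(\rho)=p'(\rho)/\rho$, its infimum is $H_0\ge-\infty$, and the Bernoulli function is $B=q^2/2+h(\rho)$. The nozzle is
\[
\Omega=\{(x_1,x_2): f_1(x_1)<x_2<f_2(x_1)\},
\]
where $f_1<f_2$ are $L$-periodic functions in $C^{2,\alpha}(\mbR)$, $0<\alpha<1$, with $f_1(0)=0$ and $f_2(0)=1$. Their graphs are the walls $S_1$ and $S_2$.

A \emph{subsonic flow} is a bounded distributional solution of \eqref{euler} in $\Omega$ such that
\begin{equation}\label{class}
\Div(\rho\bfu B)=0,\qquad \inf\rho>0,\qquad \inf u>0,\qquad \sup M<1.
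\end{equation}
Infima and suprema are essential ones. The first condition is conservation of energy and is automatic for $C^1$ solutions. Periodicity is not assumed. The flow has a Lipschitz stream function $\psi$ with $\nabla\psi=(-\rho v,\rho u)$. We require the walls to be impermeable and the mass flux to be $m>0$, that is,
\begin{equation}\label{bc}
\psi=0\ \text{ on }S_1,\qquad \psi=m\ \text{ on }S_2,
\end{equation}
and we prescribe
\begin{equation}\label{inlet}
B(0,x_2)=B_0(x_2),\qquad 0<x_2<1.
\end{equation}
By Proposition \ref{Lagrange} below, $B=\mcB(\psi)$ for some function $\mcB$. Condition \eqref{inlet} means that $\mcB(\psi(0,x_2))=B_0(x_2)$ almost everywhere.

We use the following result \cite[Theorem 1]{CX}. For each constant $\bB>H_0$ there is a critical mass flux $\hat m>0$ such that, for $0<m<\hat m$, there is a periodic subsonic potential flow $(\bar\rho,\bar u,\bar v)$ with $B\equiv\bB$, mass flux $m$ and $\inf\bar u>0$. The main theorem \cite[Theorem 2]{CX} gives a periodic flow in $C^{1,\alpha}$, unique among periodic flows, when $\|B_0-\bB\|_{C^{1,1}}$ is small, $B_0'(0)\ge0$ and $B_0'(1)\le0$. Our first result extends it as follows.

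\begin{thm}\label{T1}
Let $\bB>H_0$ and $0<m<\hat m$.
\begin{enumerate}
\item[1.] (Existence and uniqueness) Let $I$ be a compact subinterval of
\[
J=\Big(\bB-\tfrac12\min_{\bar\Omega}\bar q^2,\ \ \bB+\tfrac12\min_{\bar\Omega}(\bar c^2-\bar q^2)\Big).
\]
There is $\epsilon_0>0$ such that, for every measurable $B_0:(0,1)\to I$ with $\|B_0-\bB\|_{L^1}\le\epsilon_0$, exactly one subsonic flow satisfies \eqref{bc} and \eqref{inlet}.
\item[2.] (Critical amplitude) There is $\hat\epsilon\in(0,\bB-H_0)$ such that a subsonic flow satisfying \eqref{bc} and \eqref{inlet} exists for every measurable $B_0$ with $\|B_0-\bB\|_{L^\infty}<\hat\epsilon$. Moreover, there are subsonic flows with mass flux $m$, data $B_0^n$ and Mach numbers $M_n$ such that
\[
\|B_0^n-\bB\|_{L^\infty}\to\hat\epsilon,\qquad \min\{\inf M_n,\,1-\sup M_n\}\to0.
\]
\item[3.] (Periodicity and regularity) Every subsonic flow satisfying \eqref{bc} and \eqref{inlet}, for any $m$ and $B_0$, is $L$-periodic, and $p$ and $v/u$ are H\"older continuous in $\bar\Omega$. If $B_0\in C^{1,\alpha}([0,1])$, then $\rho,u,v\in C^{1,\alpha}(\bar\Omega)$.
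\end{enumerate}
\end{thm}

The second result makes no reference to a potential flow. Regard $\rho$, $h$ and $c$ as functions of $p$. For $B>H_0$, define the sonic pressure $p_*(B)$ and the stagnation pressure $p^*(B)$ by $h+c^2/2=B$ and $h=B$, respectively. For $p_*(B)\le p\le p^*(B)$ put
\[
q(p,B)=\sqrt{2(B-h(p))},\qquad j(p,B)=\rho(p)\,q(p,B).
\]
Let $R<\infty$ be such that the curvatures of both walls are at most $1/R$ in absolute value, and let
\[
d_-=\dist(S_1,S_2),\qquad d_+=\max_{i=1,2}\ \max_{X\in\bar\Omega}\dist(X,S_i).
\]

\begin{thm}\label{T2}
Let $B_0$ be measurable, with $H_0<B_-\le B_0\le B_+<\infty$.
\begin{enumerate}
\item[1.] (Explicit criterion) Suppose that $R>d_+$ and that there are numbers $P_1,P_2,\Delta$ with
\begin{equation}\label{P12}
p_*(B_+)<P_1<P_2<p^*(B_-),
\end{equation}
\begin{equation}\label{Delta}
\frac{m\,q(P_1,B_+)}{R-d_+}\le\Delta\le P_2-P_1,
\end{equation}
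\begin{equation}\label{criterion}
d_+\,j(P_2-\Delta,B_+)\le m\le d_-\,j(P_1+\Delta,B_-).
\end{equation}
Then a subsonic flow satisfying \eqref{bc} and \eqref{inlet} exists, and every such flow has $P_1\le p\le P_2$.
\item[2.] (Optimal range of mass flux) Let $B_-=\inf B_0$ and $B_+=\sup B_0$. In the straight nozzle the problem is solvable if and only if $p_*(B_+)<p^*(B_-)$ and
\begin{equation}\label{range}
\int_0^1 j(p^*(B_-),B_0)\,dx_2<m<\int_0^1 j(p_*(B_+),B_0)\,dx_2.
\end{equation}
In that case, for each $L$ there is $\eta>0$ such that exactly one subsonic flow satisfies \eqref{bc} and \eqref{inlet} in every $L$-periodic nozzle with $\|f_1\|_{C^2}+\|f_2-1\|_{C^2}\le\eta$.
\end{enumerate}
\end{thm}

With upstream data, uniqueness persists for large vorticity \cite{CHWX,CDY}. For the present problem it does not.

\begin{thm}\label{T3}
For every pressure law as above there are a smooth periodic nozzle, a mass flux $m>0$, and a function $B_0\in C^{2,\alpha}([0,1])$, constant near $0$ and near $1$, for which two different periodic subsonic flows of class $C^{1,\alpha}(\bar\Omega)$ satisfy \eqref{bc} and \eqref{inlet}.
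\end{thm}

Some comments on these results are in order.

\begin{rmk}
Parts 1 and 3 of Theorem \ref{T1} contain \cite[Theorem 2]{CX}. They allow arbitrarily large vorticity and infinitely many vortex sheets, whose strength need not be small. The interval $J$ cannot be enlarged in general. In the straight nozzle, Theorem \ref{T2} shows that there is no solution if $B_0=\bB$ outside a sufficiently small set of positive measure, on which it takes a fixed value not in $\bar J$.
\end{rmk}

\begin{rmk}
The criterion in Theorem \ref{T2} can be checked by hand. Take $p=\rho$, $h=\log\rho$, $f_1=0$, $f_2=1+\frac1{10}\sin x_1$ and $m=0.52$. With $R=10$, $P_1=0.65$, $P_2=0.99$ and $\Delta=0.06$, it gives a flow for every measurable $B_0$ with $0\le B_0\le0.05$.
\end{rmk}

\begin{rmk}
We do not claim uniqueness in part 2 of Theorem \ref{T1} or in part 1 of Theorem \ref{T2}. Nor do we claim that solutions cease to exist beyond $\hat\epsilon$.
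\end{rmk}

Several of our tools come from earlier work. The iteration on $\rho u(0,\cdot)$ and the energy argument for periodicity follow \cite{CX}. Lagrangian coordinates were used for nozzle flows in \cite{CCF,Bae,CHWX,CDY}, and bounded incompressible flows with $\inf u>0$ were studied in \cite{KN}. Maximum principles for the pressure and the flow angle appear in \cite{CHWX}. H\"older estimates for them across a contact discontinuity, and continuation up to a sonic or stagnant state, appear in \cite{CDY}. The first order system \eqref{CR} below is used in \cite{CYZ}. Comparison methods for irrotational subsonic flows are classical \cite{G}. The main new ingredients are circular barriers that are valid for every measurable Bernoulli function, a uniqueness proof that never differentiates $B_0$, and the construction in Theorem \ref{T3}.

In Section \ref{S2} the Euler system is reduced to one equation for the inverse of the stream function. Section \ref{S3} analyzes this equation when $\mcB$ is given. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}.

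\section{Stream Function Formulation of the Euler Flows}\label{S2}

\subsection{Bernoulli's Law and the Equation for the Streamlines}
Both $h$ and $h+c^2/2$ increase from $H_0$ to $\infty$. Hence $p_*<p^*$ are well defined, continuous and increasing. Since $dh/dp=1/\rho$,
\begin{equation}\label{qj}
q_p=-\frac1j,\qquad j_p=\frac{M^2-1}{q}<0\qquad\text{for }p_*(B)<p<p^*(B).
\end{equation}
Thus $q$ and $j$ decrease in $p$ and increase in $B$, and $q$ is concave in $p$. On the open set
\[
\mathcal O=\{(v,p,B):B>H_0,\ p_*(B)<p<p^*(B),\ |v|<q(p,B)\}
\]
define $U(v,p,B)=-\sqrt{q(p,B)^2-v^2}$, so that $u=-U$. If $D$ denotes differentiation in $(v,p)$, then
\begin{equation}\label{DU}
DU=\Big(\frac vu,\frac1{\rho u}\Big),\qquad U_{vv}=\frac{q^2}{u^3},\qquad \det D^2U=\frac{1-M^2}{\rho^2u^4}.
\end{equation}
In particular $D^2U$ is positive definite. By \eqref{class}, the states of a subsonic flow lie in a compact subset of $\mathcal O$.

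\begin{prop}\label{Lagrange}
Let a subsonic flow satisfy \eqref{bc}. Then $(x,s)=(x_1,\psi)$ is a bi-Lipschitz map of $\Omega$ onto $Q=\mbR\times(0,m)$, and $B=\mcB(s)$ for a measurable function $\mcB$. The inverse map $x_2=\phi(x,s)$ satisfies
\begin{equation}\label{Leq}
\nabla\phi=DU(v,p,\mcB(s)),\qquad v_x+p_s=0\qquad\text{in }Q.
\end{equation}
\end{prop}

\begin{proof}
The map is bi-Lipschitz because $\nabla\psi$ is bounded and $\inf\partial_{x_2}\psi>0$. Its inverse has $\nabla\phi=(v/u,1/(\rho u))$. Changing variables in the weak formulation with Lipschitz test functions, we see that for bounded $F$ and $G$ the equation $\partial_{x_1}F+\partial_{x_2}G=0$ is equivalent to
\[
\Big(\frac F{\rho u}\Big)_x+\Big(G-\frac vuF\Big)_s=0.
\]
The energy equation and the two momentum equations thus become
\begin{equation}\label{Lsys}
B_x=0,\qquad (u+p\phi_s)_x-(p\phi_x)_s=0,\qquad v_x+p_s=0.
\end{equation}
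This proves the proposition.
\end{proof}

\subsection{Truncation of the Equation}
Let $k=\max_i\|f_i'\|_{L^\infty}$. Fix a compact interval $I=[B_-,B_+]\subset(H_0,\infty)$ and a number $0<\delta\le1/(k+1)$ with $p^*-p_*>2\delta$ on $I$. For $B\in I$ put
\[
K_B=\Big\{(v,p):\ p_*(B)+\delta\le p\le p^*(B)-\delta,\ \ |v|\le \frac{q(p,B)}{\sqrt{1+\delta^2}}\Big\}.
\]
The last inequality says that $|v/u|\le1/\delta$. The set $K_B$ is compact, and it is convex because $q$ is concave in $p$.

\begin{lem}\label{trunc}
There are $\lambda>0$ and a function $U_\delta$ on $\mbR^2\times I$, smooth in $(v,p)$ and even in $v$, with the following properties. The derivatives $DU_\delta$ and $D^2U_\delta$ are continuous on $\mbR^2\times I$ and agree with $DU$ and $D^2U$ on $K_B$. The eigenvalues of $D^2U_\delta$ lie in $[\lambda,1/\lambda]$.
\end{lem}

\begin{proof}
Let $g$ be smooth, with $g=0$ on $(-\infty,0]$, $0<g''\le1$ on $(0,\infty)$ and $g''=1$ on $[1,\infty)$. For $\zeta\in\mbR^2$ set
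\[
G(\zeta,B)=\int_{|e|=1}g\Big(\zeta\cdot e-\max_{\zeta'\in K_B}\zeta'\cdot e\Big)\,de.
\]
The function $G$ and its $\zeta$-derivatives are continuous and vanish on $K_B$. The Hessian $\int g''\,e\otimes e\,de$ is bounded and nonnegative. It is positive definite outside $K_B$, uniformly for large $|\zeta|$.

Take $\chi\in C_c^\infty(\mathcal O)$, even in $v$ and equal to $1$ on a neighborhood $\mathcal N$ of $\bigcup_{B\in I}K_B\times\{B\}$. In $\mathcal N$, $D^2(\chi U)$ is uniformly positive definite. Outside $\mathcal N$, $D^2G$ is uniformly positive definite and $D^2(\chi U)$ is bounded. Hence $U_\delta=\chi U+C_0G$ has the stated properties for large $C_0$.
\end{proof}

Let $A(\cdot,B)$ be the inverse of the diffeomorphism $DU_\delta(\cdot,B)$ of $\mbR^2$. The map $A$ and its Jacobian $DA$ are continuous on $\mbR^2\times I$, and $DA$ is symmetric with eigenvalues in $[\lambda,1/\lambda]$. For measurable $\mcB:(0,m)\to I$ we consider the problem
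\begin{equation}\label{bvp}
\begin{cases}
\Div A(\nabla\phi,\mcB(s))=0\quad\text{in }Q,\\
\phi(x,0)=f_1(x),\quad\phi(x,m)=f_2(x).
\end{cases}
\end{equation}
For a solution we write $(w,z)=\nabla\phi$ and $(v,p)=A(\nabla\phi,\mcB)$.

Since $\partial_vU_\delta$ is an increasing bijection in $v$, the relation $(w,z)=DU_\delta(v,p,B)$ can be solved as $v=V(w,p,B)$ and $z=Z(w,p,B)$. The functions $V$ and $Z$ are continuous, and
\begin{equation}\label{Zp}
Z_p=\det D^2U_\delta\big/\partial_v^2U_\delta\ge\lambda.
\end{equation}
If $|w|\le k+1$ and $p_*(B)+\delta\le p\le p^*(B)-\delta$, then $(V,p)\in K_B$ and
\begin{equation}\label{VZ}
V=\frac{w\,q(p,B)}{\sqrt{1+w^2}},\qquad Z=\frac{\sqrt{1+w^2}}{j(p,B)}.
\end{equation}

\section{Analysis of the Boundary Value Problem for the Inverse Stream Function}\label{S3}

The normalization $f_2(0)=1$ is not used in this section.

\subsection{Existence of Solutions}
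Let $\mcC=(\mbR/L\mathbb Z)\times(0,m)$, which is diffeomorphic to an annulus, and let $\nabla^\perp=(-\partial_s,\partial_x)$. We use Meyers' estimate \cite{M} in the following form. There are $\nu_0>2$ and $C$, depending only on $\lambda$ and $\mcC$, such that
\begin{equation}\label{Meyers}
\|\nabla\varphi\|_{L^\nu(\mcC)}\le C\|F\|_{L^\nu(\mcC)},\qquad 2\le\nu\le\nu_0,
\end{equation}
whenever $\varphi\in H_0^1(\mcC)$ solves $\Div(a\nabla\varphi)=\Div F$ and $a$ is a measurable symmetric matrix with eigenvalues in $[\lambda,1/\lambda]$.

\begin{prop}\label{exist}
Problem \eqref{bvp} has a unique solution $\phi\in H^1(\mcC)$. It is Lipschitz continuous and has the following properties.
\begin{enumerate}
\item[1.] We have $|w|\le k$. For some $\nu>2$,
\begin{equation}\label{W1}
\|\nabla w\|_{L^\nu}+\|\nabla p\|_{L^\nu}\le C\max_i\|f_i'\|_{C^1},\qquad \|p\|_{L^\infty}\le C,
\end{equation}
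where $\nu$ and $C$ depend only on $U_\delta$, $L$, $m$ and a bound for $\|f_i\|_{C^2}$. In particular, $w$ and $p$ are bounded in $C^\beta(\bar\mcC)$ for $\beta=1-2/\nu$.
\item[2.] With $a=DA(\nabla\phi,\mcB)$,
\begin{equation}\label{CR}
\nabla^\perp p=a\nabla w.
\end{equation}
The pressure $p$ attains its maximum and its minimum on $\partial\mcC$.
\item[3.] For every $(x,s)$,
\begin{equation}\label{vert}
\phi(x,s)=f_1(x)+\int_0^sZ(w(x,t),p(x,t),\mcB(t))\,dt.
\end{equation}
\item[4.] The map $(\mcB,f_1,f_2)\mapsto(\phi,w,p)$ is continuous from the $L^1\times C^2\times C^2$ topology to the uniform topology.
\end{enumerate}
\end{prop}

\begin{proof}
The operator in \eqref{bvp} is Lipschitz and strongly monotone. Hence there is a unique solution in $H^1(\mcC)$, and $\nabla\phi$ and $p$ are bounded in $L^2$ independently of $\mcB$.

Since $\mcB$ does not depend on $x$, each difference quotient of $\phi$ in $x$ solves a linear equation $\Div(\tilde a\nabla\,\cdot\,)=0$, where $\tilde a$ is an average of values of $DA$. Its boundary values are the difference quotients of $f_1$ and $f_2$. By the maximum principle it is bounded by $k$. Subtract the function linear in $s$ with the same boundary values, apply \eqref{Meyers}, and pass to the limit. This gives the estimates for $w$, and $w=f_i'$ on the two boundary circles.

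Now $\partial_x\nabla\phi=\nabla w\in L^\nu$. The chain rule on almost every horizontal line gives $(v_x,p_x)=a\nabla w$. As $v_x=-p_s$, this is \eqref{CR}, and the estimates for $p$ follow. Taking the curl of $\nabla w=a^{-1}\nabla^\perp p$ gives $\Div\big((\det a)^{-1}a\nabla p\big)=0$. The weak maximum principle then proves part 2.

Since $\phi_s=Z(w,p,\mcB)$ is bounded, $\phi$ is Lipschitz. Formula \eqref{vert} holds for almost every $x$, and hence for all $x$ by continuity.

Finally, let $\mcB_n\to\mcB$ in $L^1$ and $f_i^n\to f_i$ in $C^2$. By strong monotonicity and dominated convergence,
\begin{align*}
\|\nabla(\phi_n-\phi)\|_{L^2}\le{}& C\|A(\nabla\phi,\mcB_n)-A(\nabla\phi,\mcB)\|_{L^2}\\
&+C\max_i\|f_i^n-f_i\|_{C^1}\to0.
\end{align*}
So $(\phi_n,w_n,p_n)\to(\phi,w,p)$ in $L^2$. The convergence is uniform because of the H\"older bounds.
\end{proof}

\subsection{Uniqueness, Periodicity and Regularity}
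Define the \emph{margin} of a solution of \eqref{bvp}, or of a subsonic flow, by
\[
\mu=\inf_Q\ \min\{p-p_*(\mcB),\ p^*(\mcB)-p\}.
\]
We write $\mu(\mcB)$ for the margin of the solution in Proposition \ref{exist}.

\begin{prop}\label{flow}
\begin{enumerate}
\item[1.] If $\mu(\mcB)\ge\delta$, then $\phi$ defines a subsonic flow satisfying \eqref{bc} and $B=\mcB(\psi)$.
\item[2.] A subsonic flow satisfying \eqref{bc} is $L$-periodic and is determined by $m$ and $\mcB$. It is given by Proposition \ref{exist} whenever $\mcB$ takes values in $I$ and the margin of the flow is at least $\delta$.
\item[3.] If $B_0$ or $\mcB$ is of class $C^{1,\alpha}$, then $\phi\in C^{2,\alpha}(\bar Q)$ and $\rho,u,v\in C^{1,\alpha}(\bar\Omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Formulas \eqref{VZ} apply, so \eqref{Leq} holds and $\inf\phi_s>0$. Therefore $(x,s)\mapsto(x,\phi)$ is bi-Lipschitz onto $\Omega$, and its inverse defines $\psi$ with $\nabla\psi=(-\rho v,\rho u)$. Only the second equation in \eqref{Lsys} remains to be checked. The functions $u,v,z$ have $x$-derivatives in $L^\nu$, and $z_x=w_s$. Differentiating Bernoulli's law in $x$ gives $u_x=-wv_x-zp_x$. Hence
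\[
(u+pz)_x-(pw)_s=-w(v_x+p_s)+p(z_x-w_s)=0.
\]

2. Given a flow, choose $I$ and $\delta$ so that its states lie in the sets $K_B$. Its function $\phi$ is then a Lipschitz solution of \eqref{bvp} in the strip $Q$. Let $\Psi$ be the difference between $\phi$ and the periodic solution. It vanishes on $\partial Q$ and solves a uniformly elliptic linear equation in divergence form.

Put $e_n=\int_{Q\cap\{|x|<n\}}|\nabla\Psi|^2$. Test the equation with $\chi^2\Psi$, where $\chi=\chi(x)$ equals $1$ for $|x|\le n$ and $0$ for $|x|\ge n+1$. Poincar\'e's inequality in $s$ gives $e_n\le C(e_{n+1}-e_n)$. So $e_n$ grows exponentially unless $\Psi=0$. Since $e_n\le Cn$, we conclude that $\Psi=0$.

Thus the flow is periodic and $|w|\le k$, and it solves \eqref{bvp} for every $\delta$ not exceeding its margin. Two flows with the same $m$ and $\mcB$ solve \eqref{bvp} for a common $\delta$, so they coincide.

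3. In either case $\mcB=B_0(\phi(0,\cdot))$ is Lipschitz. The matrix $a$ is a smooth function of $(w,p,\mcB)$, so it is H\"older continuous. By \eqref{CR}, $\Div(a\nabla w)=0$, with boundary values $f_i'\in C^{1,\alpha}$. The Schauder theory for equations in divergence form \cite[Section 8.11]{GT} shows that $\nabla w$ is H\"older continuous up to the boundary, and then so is $\nabla p$. Now $a$ is Lipschitz, and the same argument gives $w,p\in C^{1,\alpha}$. By \eqref{vert}, $\phi(0,\cdot)\in C^{1,1}$, so $\mcB\in C^{1,\alpha}$. Hence $\nabla\phi=(w,Z(w,p,\mcB))\in C^{1,\alpha}$, and the claim follows.
\end{proof}

Propositions \ref{exist} and \ref{flow} prove part 3 of Theorem \ref{T1}.

\subsection{Bounds for the Pressure}
Whenever \eqref{P12} holds, we take $\delta$ so small that
\begin{equation}\label{deltaP}
p_*(B_+)+\delta\le P_1<P_2\le p^*(B_-)-\delta.
\end{equation}
Then $P_1\le p\le P_2$ implies $\mu(\mcB)\ge\delta$. For $P\in[P_1,P_2]$ put
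\[
Y(s,P)=\int_0^s\frac{dt}{j(P,\mcB(t))}.
\]
This is the height of the streamline $s$ in the parallel flow with pressure $P$, and it increases with $P$.

The next lemma compares $\phi$ with flows along concentric circles. Their pressure depends on $s$ alone, so jumps of $\mcB$ cause no difficulty. We denote by $\mbD(r)$ open discs of radius $r$ with a common center. They are empty if $r\le0$.

\begin{lem}\label{discs}
Assume \eqref{P12} and \eqref{deltaP}. Let $R>d>0$ be any numbers, and suppose that
\[
\Delta\ge \frac{m\,q(P_1,B_+)}{R-d},\qquad P_1\le P<P+\Delta\le P_2.
\]
\begin{enumerate}
\item[1.] Suppose that $\mbD(R)$ lies below $S_1$, that $\mbD(R+d)$ lies below $S_2$, and that $Y(m,P+\Delta)\le d$. Then $\mbD(R+Y(s,P))$ lies below the graph of $\phi(\cdot,s)$ for each $s$. If $\partial\mbD(R)$ touches $S_1$ at $x_1=x_0$, then $p(x_0,0)\ge P$.
\item[2.] Suppose that $\phi_s\ge0$, that $\mbD(R)$ lies above $S_1$, that $\mbD(R-d)$ lies above $S_2$, and that $Y(m,P)\ge d$. Then $\mbD(R-Y(s,P+\Delta))$ lies above the graph of $\phi(\cdot,s)$ for each $s$. If $\partial\mbD(R)$ touches $S_1$ at $x_1=x_0$, then $p(x_0,0)\le P+\Delta$.
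\end{enumerate}
\end{lem}

\begin{proof}
Translate the center to the origin. Let $E(x,r)=\sqrt{r^2-x^2}$ where the slope of this function is at most $k+1$ in absolute value, and continue it by its tangent lines. Then $E$ is $C^1$, and
\[
E_x=\tan\theta,\qquad E_r=\frac1{\cos\theta},\qquad -\frac1r\le\partial_x\sin\theta\le0,
\]
where $\sin\theta$ is $-x/r$ truncated so that $|\tan\theta|\le k+1$. If $\mbD(r)$ lies below the graph of a $k$-Lipschitz function $f$, then $E(\cdot,r)\le f$.

1. Put
\[
\Pi(s)=P+\frac{\Delta s}m,\qquad r(s)=R+\int_0^s\frac{dt}{j(\Pi(t),\mcB(t))},
\]
and let $\phi_-(x,s)=E(x,r(s))$. Then $R+Y(s,P)\le r(s)\le R+d$, so $\phi_-\le\phi$ on $\partial Q$. By \eqref{VZ},
\[
A(\nabla\phi_-,\mcB)=\big(q(\Pi,\mcB)\sin\theta,\ \Pi\big).
\]
Therefore, in the sense of distributions,
\[
\Div A(\nabla\phi_-,\mcB)\ge-\frac{q(P_1,B_+)}{r}+\frac\Delta m\ge0.
\]
The function $(\phi_--\phi)_+$ has bounded support and vanishes on $\partial Q$. Testing with it and using the monotonicity of $A$, we obtain $\phi_-\le\phi$. This proves the first claim.

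At a touching point we have $\phi_-=\phi$ and $\tan\theta=f_1'(x_0)=w(x_0,0)$. By \eqref{vert},
\[
0\le\int_0^s\big[Z(w,p,\mcB)-Z(\tan\theta,\Pi,\mcB)\big](x_0,t)\,dt.
\]
The functions $w,p,\theta,\Pi$ are continuous, and $Z$ is locally uniformly continuous. If $p(x_0,0)<P$, then \eqref{Zp} makes the integrand negative for small $t$, a contradiction.

2. Now put
\[
\Pi(s)=P+\Delta-\frac{\Delta s}m,\qquad r(s)=R-\int_0^s\frac{dt}{j(\Pi(t),\mcB(t))}.
\]
Then $r(s)\ge R-Y(s,P+\Delta)$, and $r(s_0)=R-d$ for some $s_0\le m$. For $0\le s\le s_0$ let $\phi_+=-E(x,r(s))$. We have $A(\nabla\phi_+,\mcB)=(-q(\Pi,\mcB)\sin\theta,\Pi)$, and the divergence of this field is at most $q(P_1,B_+)/r-\Delta/m\le0$.

Moreover, $\phi_+(\cdot,0)\ge f_1$ and $\phi_+(\cdot,s_0)\ge f_2\ge\phi(\cdot,s_0)$. As before, $\phi\le\phi_+$ for $s\le s_0$, and the pressure bound follows. For $s>s_0$ the disc in question is contained in $\mbD(R-d)$, which lies above $S_2$.
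\end{proof}

\begin{prop}\label{pressure}
Let $R$ and $d_\pm$ be as in Theorem \ref{T2}, with $R>d_+$. Assume \eqref{P12}, \eqref{Delta} and \eqref{deltaP}, and let $P_1\le P\le P_2-\Delta$.
\begin{enumerate}
\item[1.] If $Y(m,P+\Delta)\le d_-$, then $p\ge P$ in $Q$.
\item[2.] If $\phi_s\ge0$ and $Y(m,P)\ge d_+$, then $p\le P+\Delta$ in $Q$.
\end{enumerate}
In particular, $P_1\le p\le P_2$ provided that
\begin{equation}\label{Ycond}
Y(m,P_1+\Delta)\le d_-,\qquad Y(m,P_2-\Delta)\ge d_+.
\end{equation}
\end{prop}

\begin{proof}
The curvature of a graph is the $x_1$-derivative of the sine of its inclination. Comparing slopes, we see that the two discs of radius $R$ tangent to $S_1$ at a given point lie on opposite sides of $S_1$.

For the lower disc, $\mbD(R+d_-)$ lies below $S_2$ by the definition of $d_-$. For the upper disc, the points of $\mbD(R-d_+)$ are above $S_1$ and at distance more than $d_+$ from it, so they are above $S_2$. Lemma \ref{discs} now gives the two bounds on $S_1$. The reflection $\phi\mapsto-\phi(x,m-s)$ gives them on $S_2$, and part 2 of Proposition \ref{exist} extends them to $Q$.

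For the last statement, note that $p\ge P_1$ implies $\phi_s\ge Z(w,P_1,\mcB)>0$.
\end{proof}

\section{Existence and Uniqueness of the Euler Flows}\label{S4}

We now impose \eqref{inlet}. Let $B_0:(0,1)\to I$ be measurable. Let $W_-\le W_+$ be measurable functions with values in a compact subset of $(0,\infty)$, and set
\[
\mcS=\Big\{W\in L^2(0,1):\ W_-\le W\le W_+,\ \int_0^1W\,dy=m\Big\}.
\]
For $W\in\mcS$ put $\psi_W(y)=\int_0^yW$ and $\mcB_W=B_0\circ\psi_W^{-1}$. Solve \eqref{bvp} with $\mcB=\mcB_W$. If $\mu(\mcB_W)\ge\delta$, define
\[
TW(y)=\frac1{Z\big(w(0,\psi_W(y)),\,p(0,\psi_W(y)),\,B_0(y)\big)}.
\]

\begin{prop}\label{fixed}
Suppose that $\mcS\ne\emptyset$, and that $\mu(\mcB_W)\ge\delta$ and $W_-\le TW\le W_+$ for all $W\in\mcS$. Then there is a subsonic flow satisfying \eqref{bc} and \eqref{inlet}.
\end{prop}

\begin{proof}
If $W_n\to W$ in $\mcS$, then the maps $\psi_{W_n}$ are uniformly bi-Lipschitz and converge uniformly to $\psi_W$. Approximating $B_0$ in $L^1$ by continuous functions, we get $\mcB_{W_n}\to\mcB_W$ in $L^1$. By Proposition \ref{exist}, $T:\mcS\to L^2$ is continuous. Its image is precompact, because $w(0,\psi_W(\cdot))$ and $p(0,\psi_W(\cdot))$ are bounded in $C^\beta$.

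The integral of $TW$ need not be $m$, so we compose $T$ with the nearest point projection $\mathcal P$ onto the closed convex set $\mcS$. For bounded $F$,
\[
\mathcal PF=\min\{W_+,\max\{W_-,F+t\}\},
\]
where the constant $t$ is chosen to make the integral equal to $m$. Indeed, this function satisfies $\int(F-\mathcal PF)(W-\mathcal PF)\le0$ for all $W\in\mcS$.

By Schauder's theorem there is $W\in\mcS$ with $W=\mathcal PTW$. Since $W_-\le TW\le W_+$, either $W\ge TW$ almost everywhere or $W\le TW$ almost everywhere, according to the sign of $t$. On the other hand, \eqref{vert} gives
\[
\phi(0,\psi_W(y))=\int_0^y\frac W{TW}\,dy',
\]
and the left side equals $1$ at $y=1$. Hence $W=TW$ and $\phi(0,\psi_W(y))=y$. The flow given by Proposition \ref{flow} therefore has $\psi(0,\cdot)=\psi_W$, and \eqref{inlet} holds.
\end{proof}

Unless stated otherwise, $W_-$ and $W_+$ will be the minimum and the maximum of $\rho u$ over the sets $K_B$, $B\in I$. The bounds on $TW$ are then automatic, and $\mcS\neq\emptyset$ as soon as $\mu(\mcB)\ge\delta$ for some $\mcB$. We write $\Sigma=j(p_*(B_+),B_+)$. This number bounds $\rho q$ in every subsonic state with $B\in I$.

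\begin{proof}[Existence in part 1 of Theorem \ref{T1}]
We may assume that $\bB\in I$. The inclusion $I\subset J$ means that $0<2(B-h(\bar\rho))<\bar c^2$ in $\bar\Omega$ for all $B\in I$. So we can choose $P_1<\min\bar p$ and $P_2>\max\bar p$ satisfying \eqref{P12}. By Proposition \ref{flow}, the potential flow is the solution of \eqref{bvp} for $\mcB\equiv\bB$. By part 4 of Proposition \ref{exist}, there is $\epsilon_0>0$ such that
\begin{equation}\label{close}
\|\mcB-\bB\|_{L^1}\le\Sigma\epsilon_0\quad\Longrightarrow\quad P_1\le p\le P_2.
\end{equation}
Since $\|\mcB_W-\bB\|_{L^1}\le\Sigma\|B_0-\bB\|_{L^1}$, Proposition \ref{fixed} gives a flow.

The function $\mcB$ of an arbitrary subsonic flow with datum $B_0$ obeys the same inequality, because $\partial_{x_2}\psi\le\Sigma$. By \eqref{close} and Proposition \ref{flow}, \emph{every} such flow has $P_1\le p\le P_2$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{T1}]
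Call $\epsilon\in(0,\bB-H_0)$ regular if the margins of all subsonic flows with mass flux $m$ and $|B-\bB|\le\epsilon$ have a positive lower bound. As $B$ ranges over a compact interval, this is equivalent to a positive lower bound for $\min\{\inf M,1-\sup M\}$. By the preceding proof, all small $\epsilon$ are regular. Let $\hat\epsilon$ be the supremum of the regular numbers.

Let $\epsilon$ be regular and $I=[\bB-\epsilon,\bB+\epsilon]$. Choose $\delta$ so small that all these margins are at least $2\delta$. For any measurable $\mcB$ with values in $I$, the function
\[
t\mapsto\mu\big(\bB+t(\mcB-\bB)\big),\qquad0\le t\le1,
\]
is continuous and is at least $2\delta$ at $t=0$. By Proposition \ref{flow} it takes no value in $[\delta,2\delta)$. Hence $\mu(\mcB)\ge2\delta$, and Proposition \ref{fixed} gives a flow for every $B_0$ with values in $I$.

Taking the constant datum $b=\bB-\epsilon$, we find $m\le j(p_*(b),b)$. The right side tends to $0$ as $b\downarrow H_0$, so $\hat\epsilon<\bB-H_0$. Finally, the numbers below $\hat\epsilon$ are regular and those above it are not. This yields the sequence $B_0^n$.
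\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{T2}]
By \eqref{criterion} and the monotonicity of $j$, condition \eqref{Ycond} holds for every $\mcB$ with values in $[B_-,B_+]$. Hence $P_1\le p\le P_2$ for all such $\mcB$. Propositions \ref{fixed} and \ref{flow} give the result.
\end{proof}

\begin{proof}[Existence in part 2 of Theorem \ref{T2}]
Let $\mcM(P)=\int_0^1j(P,B_0)\,dy$, which is strictly decreasing in $P$. In the straight nozzle, \eqref{W1} shows that every subsonic flow is parallel and has a constant pressure $P_0$. Such a flow exists exactly when $\mcM(P_0)=m$ for some $P_0\in(p_*(B_+),p^*(B_-))$. This is \eqref{range}.

Assume \eqref{range}, and take any $P_1<P_0<P_2$ satisfying \eqref{P12}. Let $\sigma=(1+k^2)^{-1/2}$. As $\eta\to0$, the numbers $\sigma$ and $d_\pm$ tend to $1$, and we can choose $R\to\infty$ and $\Delta\to0$ in \eqref{Delta}. By \eqref{qj},
\begin{equation}\label{YP}
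0<c_0\le\partial_PY(m,P)\le C\qquad\text{on }[P_1,P_2],
\end{equation}
uniformly in $\mcB$.

Take $W_-=\sigma j(P_2,B_0)$ and $W_+=j(P_1,B_0)$, so that $j(P_0,B_0)\in\mcS$. For $\mcB=\mcB_W$ with $W\in\mcS$ we have $Y(m,P)=\int_0^1W/j(P,B_0)\,dy$. Hence
\[
Y(m,P_1)\le1-\frac{\mcM(P_1)-m}\Sigma,\qquad Y(m,P_2)\ge\sigma+\frac{m-\sigma\mcM(P_2)}\Sigma.
\]
Thus \eqref{Ycond} holds for small $\eta$, and $P_1\le p\le P_2$. By \eqref{VZ}, $W_-\le TW\le W_+$, so Proposition \ref{fixed} gives a flow.

We also show that \emph{every} subsonic flow with these data has $P_1\le p\le P_2$ when $\eta$ is small. It solves \eqref{bvp} for some $\delta$, so Proposition \ref{pressure} applies to it. Fix $P_1'\in(P_1,P_0)$ and $P_2'\in(P_0,P_2)$.

If $Y(m,P_2'+\Delta)\le d_-$, then $p\ge P_2'$, and so $m\le\mcM(P_2')<m$. If $Y(m,P_1'-\Delta)\ge d_+$, then $p\le P_1'$, and so $m\ge\sigma\mcM(P_1')>m$ for small $\eta$. Both are impossible, so
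\[
Y(m,P_2'+\Delta)>d_-,\qquad Y(m,P_1'-\Delta)<d_+.
\]
Together with \eqref{YP}, this gives \eqref{Ycond} for small $\eta$. Since $P_1$ and $P_2$ may be taken arbitrarily close to $P_0$, the pressures of all these flows tend to $P_0$ uniformly as $\eta\to0$.
\end{proof}

It remains to prove uniqueness. Two flows with the same $B_0$ may have different functions $\mcB$, and the difference of these cannot be estimated linearly when $B_0$ is rough. We therefore label each streamline by its height on the section $x_1=0$. The two flows then have the same Bernoulli function.

\begin{prop}\label{unique}
The flow in part 1 of Theorem \ref{T1} is unique if $\epsilon_0$ is small. The flow in part 2 of Theorem \ref{T2} is unique if $\eta$ is small.
\end{prop}

\begin{proof}
Suppose not. Then there is a sequence of problems, each with two different solutions. In the first case $B_0\to\bB$ in $L^1$ and almost everywhere. In the second case the nozzles tend to the straight one in $C^2$. We suppress the index and pass to subsequences freely. All the flows satisfy $|w|\le k$ and $P_1\le p\le P_2$.

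\emph{Step 1. An estimate for the difference.} For each flow use the coordinates $(x,y)$ with $y=\phi(0,s)$. Write $\Phi(x,y)=\phi(x,s)$ and $W=ds/dy$. By \eqref{vert},
\begin{equation}\label{W}
W(y)=\frac1{Z(w(0,y),p(0,y),B_0(y))},\qquad\int_0^1W\,dy=m.
\end{equation}
On the cylinder $(\mbR/L\mathbb Z)\times(0,1)$ we have
\begin{equation}\label{label}
\Phi_x=w,\qquad\Phi_y=Wz,\qquad(Wv)_x+p_y=0,\qquad\Phi(0,y)=y.
\end{equation}
Equation \eqref{CR} becomes
\[
\nabla^\perp p=\hat a\nabla w,\qquad\hat a=\begin{pmatrix}Wa_{11}&a_{12}\\a_{12}&a_{22}/W\end{pmatrix}.
\]
Here $v$, $z$ and $a$ are smooth functions of $(w,p,B_0(y))$, and $\hat a$ is uniformly elliptic.

Mark the two solutions by superscripts, and let
\[
N=\|w^{(1)}-w^{(2)}\|_{L^\infty}+\|p^{(1)}-p^{(2)}\|_{L^\infty}.
\]
If $N=0$, the flows coincide by \eqref{W} and \eqref{label}, so $N>0$. For any quantity $F$ write $\dot F=(F^{(1)}-F^{(2)})/N$. Then $\dot W$, $\dot v$, $\dot z$ and $\dot{\hat a}$ are uniformly bounded, $\dot w$ vanishes on the boundary, and
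\[
\nabla^\perp\dot p=\hat a^{(1)}\nabla\dot w+\dot{\hat a}\,\nabla w^{(2)}.
\]
Take the divergence and use \eqref{Meyers} and \eqref{W1}, decreasing $\nu>2$ if necessary. We obtain
\begin{equation}\label{dotest}
\|\nabla\dot w\|_{L^\nu}+\|\nabla\dot p\|_{L^\nu}\le C\max_i\|f_i'\|_{C^1}.
\end{equation}
Hence $(\dot w,\dot p)$ converges uniformly, and the limit satisfies
\begin{equation}\label{norm}
\|\dot w\|_{L^\infty}+\|\dot p\|_{L^\infty}=1.
\end{equation}

\emph{Step 2. Nearly straight nozzles.} Here the right side of \eqref{dotest} tends to $0$. Thus $\dot w\to0$, and $\dot p$ tends to one of the constants $\pm1$. Since $w^{(i)}\to0$ and $p^{(i)}\to P_0$, \eqref{W} and \eqref{VZ} give $\dot W\to\pm j_p(P_0,B_0)$ uniformly. As $j_p<0$, this contradicts $\int_0^1\dot W\,dy=0$.

\emph{Step 3. Nearly constant Bernoulli functions.} By part 4 of Proposition \ref{exist}, the functions $\phi,w,p$ of both flows converge uniformly to those of the potential flow, whose quantities we mark by bars. The same is then true in the coordinates $(x,y)$. By the mean value theorem, $\dot W$, $\dot v$ and $\dot z$ converge boundedly almost everywhere. The functions $\dot\Phi$ are uniformly Lipschitz, and they vanish for $y=0$, for $y=1$ and for $x=0$.

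We keep the same symbols for the limits and return to the variable $s=\bar\psi(0,y)$. Define $g(s)=\int_0^y\dot W\,dy'$. Then $g$ is Lipschitz, $g'=\dot W/\bar W$ and $g(0)=g(m)=0$. The limit of the differences of \eqref{label} is
\[
\dot\Phi_x=\dot w,\qquad\dot\Phi_s=\dot z+g'\bar z,\qquad(\dot v+g'\bar v)_x+\dot p_s=0,
\]
and $(\dot v,\dot p)=\bar a\,(\dot w,\dot z)$.

Set $\Psi=\dot\Phi-g\bar z\in H_0^1(\mcC)$. Since $\bar\phi\in C^2$, we have $\nabla\Psi=(\dot w,\dot z)-g(\bar w_s,\bar z_s)$. Because $\bB$ is constant,
\[
\bar a\,(\bar w_s,\bar z_s)=(\bar v_s,\bar p_s)=(\bar v_s,-\bar v_x).
\]
Therefore
\[
\bar a\nabla\Psi=(\dot v+g'\bar v,\ \dot p)+\nabla^\perp(g\bar v).
\]
The right side is divergence free, so $\Psi=0$. On $x=0$ this reads $g\bar z=0$, whence $g=0$. Then $\dot w=\dot z=0$, and so $\dot p=0$. This contradicts \eqref{norm}.
\end{proof}

The proofs of Theorems \ref{T1} and \ref{T2} are now complete.

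\section{Nonuniqueness of the Euler Flows and Proof of Theorem \ref{T3}}\label{S5}

The two flows consist of a fast stream between two slow ones, and they divide the mass flux differently among the three. The nozzle is so steep near $x_1=0$ that this section meets the two interfaces at places far apart. The widths of the nozzle at these two places can then be adjusted independently, so that the interfaces of both flows cross the section at the same points.

\medskip
\emph{Step 1. Two families of parallel flows.} Fix a pressure $P_0$ and put $\rho_0=\rho(P_0)$. Choose $b_2$ with $p_*(b_2)<P_0<p^*(b_2)$, and let $m=j(P_0,b_2)$. For small $\varepsilon>0$ set
\[
b_1=h(P_0)+\varepsilon^2/2,\qquad b_3=h(P_0)+\varepsilon^2,\qquad I=[b_1,b_2].
\]
Consider step functions on $(0,m)$ that take the values $b_1,b_2,b_3$ on three consecutive intervals. The first interval has length $\varepsilon\rho_0\omega_1$ and the last has length $\varepsilon\rho_0\omega_3$. Let $\mcB_*$ correspond to $(\omega_1,\omega_3)=(1,\sqrt2)$ and $\tilde\mcB_*$ to $(\omega_1,\omega_3)=(\sqrt2,\sqrt3)$. Denote their jump points by $s_1<s_2$ and $\tilde s_1<\tilde s_2$. Note that $s_1\ne\tilde s_1$.

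Parametrize pressures by $h(P)=h(P_0)+\varepsilon^2\tau/2$. Let $P_1$ and $P_2$ correspond to $\tau=-2$ and $\tau=1/2$. Then \eqref{P12} holds for small $\varepsilon$. As $\varepsilon\to0$, the widths of the three layers in the parallel flow with pressure $P$ converge, uniformly in $\tau\in[-2,1/2]$, to
\begin{equation}\label{widths}
\frac{\omega_1}{\sqrt{1-\tau}},\qquad1,\qquad\frac{\omega_3}{\sqrt{2-\tau}}.
\end{equation}
In particular, $Y(m,P_1)<2.8$ and $Y(m,P_2)>3.2$ for both step functions when $\varepsilon$ is small.

For $l\in[2.8,3.2]$ and the function $\mcB_*$, let $y_i(l)=Y(s_i,P)$, where $Y(m,P)=l$. Define $\tilde y_i(l)$ in the same way for $\tilde\mcB_*$. In the limit \eqref{widths}, all three widths equal $1$ at $\tau=0$ for $\mcB_*$, and at $\tau=-1$ for $\tilde\mcB_*$. Their $\tau$-derivatives there are $(\frac12,0,\frac14)$ and $(\frac14,0,\frac16)$, respectively. So in the limit
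\[
y_i(3)=\tilde y_i(3)=i,\qquad y_i'(3)=\tfrac23,\qquad\tilde y_i'(3)=\tfrac35,\qquad i=1,2.
\]
We can therefore fix $\gamma\in(0,1/20)$, and then $\varepsilon>0$, so that for $i=1,2$
\begin{equation}\label{signs}
\pm(y_i-\tilde y_i)(3\pm\gamma)>0,
\end{equation}
and so that $|y_i-i|<1/10$ and $|\tilde y_i-i|<1/10$ on $[3-\gamma,3+\gamma]$.

\medskip
\emph{Step 2. The nozzles.} Let $\Gamma(t)$ be a smooth curve parametrized by arclength, with nondecreasing first component, such that
\[
\Gamma(t)=(0,t)\ \text{ for }-1\le t\le4,\qquad\Gamma(t+t_0)=\Gamma(t)+(L_0,0),
\]
where $t_0>5$ and $L_0>0$. Such a curve is embedded, and $|\Gamma(t)-\Gamma(t')|\ge c_1|t-t'|$ for some $c_1>0$. Let $\mathbf n(t)$ be the unit normal that equals $(-1,0)$ on $[-1,4]$.

Take $\chi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi\le1$, $|\chi'|\le5$ and $\chi=1$ on $[-\frac14,\frac14]$. For $(l_1,l_2)\in\mathcal L=[3-\gamma,3+\gamma]^2$ put
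\[
l(t)=3+(l_1-3)\chi(t-1)+(l_2-3)\chi(t-2)
\]
on $[-1,t_0-1]$, and extend it periodically. For large $\Lambda$, define the walls $S_1$ and $S_2$ by
\[
X_1(t)=\Lambda\Gamma(t)+(t,0),\qquad X_2(t)=X_1(t)+l(t)\mathbf n(t).
\]
The first components of $X_1'$ and $X_2'$ are at least $1-|l'|\ge3/4$. Thus the walls are graphs of smooth functions of period $\Lambda L_0+t_0$, which depend continuously on $(l_1,l_2)$ in $C^2$. We have $f_1(0)=0$ and $f_2(0)=3\Lambda$. A dilation at the end restores the normalization $f_2(0)=1$.

In what follows, limits are taken as $\Lambda\to\infty$ and are uniform on $\mathcal L$. The curvatures of the walls are $O(1/\Lambda)$. In a disc of fixed radius about $X_1(t)$, the nozzle approaches a straight strip of width $l(t)$. Hence $d_-\ge3-\gamma-o(1)$ and $d_+\le3+\gamma+o(1)$. For each $\Lambda$ fix one $\delta$ for all these nozzles. Let $\phi$ and $\tilde\phi$ solve \eqref{bvp} for $\mcB_*$ and $\tilde\mcB_*$. By Proposition \ref{pressure}, for large $\Lambda$ both pressures satisfy
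\begin{equation}\label{strict}
P_1<\min p\le\max p<P_2.
\end{equation}

For $|t-i|\le1/4$ the walls are segments of the lines $x_2=\Lambda x_1$ and $x_2=\Lambda(x_1+l_i)$. The distance between these lines is $d=l_i+o(1)$. Let $|t-i|\le1/5$. The point $(0,\Lambda t)$ is at distance $t+o(1)$ from the first line. Consider the two discs of radius $R=\sqrt\Lambda$ that are tangent to this line at the foot of the perpendicular from $(0,\Lambda t)$. For large $\Lambda$, the concentric discs of radius $R+4$ meet the walls only in the two segments.

Lemma \ref{discs} therefore applies to these discs, with this $d$ and with $\Delta=O(\Lambda^{-1/2})$. Choose $P$ by $Y(m,P+\Delta)=d$ in its first part, and by $Y(m,P)=d$ in its second part. We find that $(0,\Lambda t)$ is below the streamline $s_i$ if $t<y_i(l_i)-o(1)$, and above it if $t>y_i(l_i)+o(1)$. The same argument applies to $\tilde\phi$. Hence
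\[
\phi(0,s_i)/\Lambda\to y_i(l_i),\qquad\tilde\phi(0,\tilde s_i)/\Lambda\to\tilde y_i(l_i).
\]
By \eqref{signs}, we can fix $\Lambda$ so large that $G_i=\phi(0,s_i)-\tilde\phi(0,\tilde s_i)$ satisfies
\begin{equation}\label{Gsign}
\pm G_i>0\quad\text{when }l_i=3\pm\gamma,\qquad i=1,2.
\end{equation}
By part 4 of Proposition \ref{exist} and the compactness of $\mathcal L$, there is $\epsilon_1>0$ with the following property. Both \eqref{strict} and \eqref{Gsign} remain true when $\mcB_*$ and $\tilde\mcB_*$ are replaced by functions with values in $I$ at $L^1$ distance at most $\epsilon_1$ from them.

\medskip
\emph{Step 3. Matching the data.} By \eqref{VZ} there is $K>1$ such that $K^{-1}\le\phi_s\le K$ for all solutions in these nozzles that satisfy \eqref{strict}. Let $\Theta$ be an increasing map of $[0,m]$ onto itself with $K^{-2}\le\Theta'\le K^2$. Let $\Theta^\sharp$ be $\Theta$ followed by the piecewise affine map that fixes $0$ and $m$ and sends $\Theta(\tilde s_i)$ to $s_i$ for $i=1,2$. There is $K_1>1$, independent of $\Theta$, such that $\Theta^\sharp$ belongs to
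\[
\mathcal T=\{\vartheta:\ \vartheta(0)=0,\ \vartheta(\tilde s_i)=s_i,\ \vartheta(m)=m,\ K_1^{-1}\le\vartheta'\le K_1\}.
\]
This set of Lipschitz functions is convex and compact in $C([0,m])$.

Choose a smooth function $\mcB:[0,m]\to I$, constant near the endpoints, with $\|\mcB-\mcB_*\|_{L^1}\le\epsilon_1/K_1$. For $\vartheta\in\mathcal T$ we have $\mcB_*\circ\vartheta=\tilde\mcB_*$, and so $\|\mcB\circ\vartheta-\tilde\mcB_*\|_{L^1}\le\epsilon_1$.

Given $(\vartheta,l_1,l_2)\in\mathcal T\times\mathcal L$, let $\phi$ and $\tilde\phi$ now solve \eqref{bvp} for $\mcB$ and $\mcB\circ\vartheta$. Define $G_i$ as before, and put
\[
\Theta=\phi(0,\cdot)^{-1}\circ\tilde\phi(0,\cdot).
\]
Let $l_i^\sharp$ be the point of $[3-\gamma,3+\gamma]$ nearest to $l_i-G_i$. By Proposition \ref{exist}, the map
\[
(\vartheta,l_1,l_2)\mapsto(\Theta^\sharp,l_1^\sharp,l_2^\sharp)
\]
is continuous from $\mathcal T\times\mathcal L$ to itself. By Schauder's theorem it has a fixed point. There \eqref{Gsign} excludes $l_i=3\pm\gamma$, so $G_1=G_2=0$. This means that $\Theta(\tilde s_i)=s_i$. Hence $\vartheta=\Theta^\sharp=\Theta$, that is,
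\[
\tilde\phi(0,s)=\phi(0,\vartheta(s)),\qquad0\le s\le m.
\]

By \eqref{strict} and Proposition \ref{flow}, $\phi$ and $\tilde\phi$ define subsonic flows with mass flux $m$. At the point $(0,\tilde\phi(0,s))$, both have the Bernoulli value $\mcB(\vartheta(s))$. So they share the datum $B_0=\mcB\circ\phi(0,\cdot)^{-1}$, which is constant near the endpoints. Part 3 of Proposition \ref{flow}, applied to $\phi$, gives $B_0\in C^{2,\alpha}$. It then shows that both flows are of class $C^{1,\alpha}(\bar\Omega)$.

The two flows are different, because their stream functions take the values $s_1$ and $\tilde s_1\neq s_1$ at the point $(0,\phi(0,s_1))$. A dilation by the factor $1/(3\Lambda)$, which also divides $m$ by $3\Lambda$, completes the proof of Theorem \ref{T3}. \qed

\begin{thebibliography}{99}

\bibitem{Bae} M. Bae, \emph{Stability of contact discontinuity for steady Euler system in infinite duct}, Z. Angew. Math. Phys. 64 (2013), 917--936.

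\bibitem{CX} C. Chen and C. Xie, \emph{Existence of steady subsonic Euler flows through infinitely long periodic nozzles}, J. Differential Equations 252 (2012), 4315--4331. Theorem numbers refer to arXiv:1101.6010.

\bibitem{CCF} G.-Q. Chen, J. Chen and M. Feldman, \emph{Transonic shocks and free boundary problems for the full Euler equations in infinite nozzles}, J. Math. Pures Appl. 88 (2007), 191--218.

\bibitem{CHWX} G.-Q. Chen, F.-M. Huang, T.-Y. Wang and W. Xiang, \emph{Steady Euler flows with large vorticity and characteristic discontinuities in arbitrary infinitely long nozzles}, Adv. Math. 346 (2019), 946--1008.

\bibitem{CDY} J. Chen, X. Deng and X. You, \emph{Steady Euler flows with contact discontinuities in infinitely long nozzles}, arXiv:2607.04804.

\bibitem{CYZ} J. Chen, X. You and A. Zang, \emph{Subsonic Euler flows past an airfoil with an attached contact discontinuity in a semi-infinite nozzle}, arXiv:2611.36841.

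\bibitem{CDG} P. Constantin, T. D. Drivas and D. Ginsberg, \emph{Flexibility and rigidity in steady fluid motion}, Comm. Math. Phys. 385 (2021), 521--563.

\bibitem{DXX} L. Du, C. Xie and Z. Xin, \emph{Steady subsonic ideal flows through an infinitely long nozzle with large vorticity}, Comm. Math. Phys. 328 (2014), 327--354.

\bibitem{G} D. Gilbarg, \emph{Comparison methods in the theory of subsonic flows}, J. Rational Mech. Anal. 2 (1953), 233--251.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HN} F. Hamel and N. Nadirashvili, \emph{Shear flows of an ideal fluid and elliptic equations in unbounded domains}, Comm. Pure Appl. Math. 70 (2017), 590--608.

\bibitem{KN} H. Koch and N. Nadirashvili, \emph{Partial analyticity and nodal sets for nonlinear elliptic systems}, arXiv:1506.06224.

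\bibitem{M} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189--206.

\bibitem{XX} C. Xie and Z. Xin, \emph{Existence of global steady subsonic Euler flows through infinitely long nozzles}, SIAM J. Math. Anal. 42 (2010), 751--784.

\end{thebibliography}

\end{document}
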